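\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title[On Bronowski's conjecture for surfaces]{On Bronowski's conjecture and the classification of identifiable surfaces}
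\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety $X^n\subset\PP^{h(n+1)-1}$ is $h$-identifiable if a general point of the ambient space lies on exactly one $h$-secant $\PP^{h-1}$. Bronowski's conjecture says that this happens if and only if the projection of $X$ from $h-1$ general tangent spaces is birational. It is known to hold for curves and smooth surfaces, and to fail for threefolds.

We prove the conjecture for all irreducible surfaces. For every $h\geq2$ we classify the $h$-identifiable surfaces in $\PP^{3h-1}$, with no assumption of smoothness or linear normality. The list contains a new series of surfaces of degree $4h-2$. For $h=2$ these are sextics with one apparent double point, which are missing from the published classification.
\end{abstract}

\maketitle

\section*{Introduction}

A general point of $\PP^{2h-1}$ lies on exactly one $h$-secant $\PP^{h-1}$ to a rational normal curve, and the projection of this curve from $h-1$ tangent lines is an isomorphism onto $\PP^1$. Each of the two properties characterizes the curve. In his work on canonical forms \cite{Bro}, Bronowski asserted that they remain equivalent in every dimension: a variety $X^n\subset\PP^{h(n+1)-1}$ should be $h$-identifiable if and only if its projection from $h-1$ general tangent spaces is birational onto $\PP^n$. He also based on this assertion an attempt to classify the identifiable surfaces (see \cite[Introduction]{CR06}).

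Identifiability does imply birationality, by \cite{CMR} and \cite[Corollary 4.5]{CR06}. The converse was proved for smooth surfaces by Ciliberto and Russo \cite{CR06} and for all curves by Choe and Kwak \cite{CK}. Massarenti and Mella \cite{MM} then found singular counterexamples, starting in dimension three. We settle the remaining dimension by proving the conjecture for every irreducible surface (see Theorem \ref{main}). Thus it holds in dimension $n$ exactly when $n\leq2$ (see Corollary \ref{dimension}).

The proof gives the complete list of $h$-identifiable surfaces in $\PP^{3h-1}$. For $h\geq3$ the smooth linearly normal ones were classified in \cite[Theorem 8.1]{CR06}, and \cite[Remark 8.2]{CR06} leaves open which other ones exist. We show that an identifiable scroll is a rational normal scroll or comes from a construction of Verra (see Proposition \ref{scrolls}), and that every other identifiable surface has degree $4h-4$, $4h-3$ or $4h-2$. In particular the smooth identifiable surfaces which are not linearly normal are all Verra scrolls (see Corollary \ref{smooth}).

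The surfaces of degree $4h-2$ appear to be new (see Example \ref{ex:new}). The simplest is the sextic in $\PP^5$ parametrized by
$$(x:y:x^2:xy:y^2:1+x^3).$$
Surfaces with $h=2$, that is with one apparent double point, have been studied since Severi (see \cite{Russo,CMR}). Their classification in \cite{CR11} lists quartic scrolls, quintic del Pezzo surfaces and Verra scrolls, and the sextics have to be added to it. Our proof uses none of the earlier classifications of identifiable surfaces.

The main difficulty is that the centre of a tangential projection may meet the surface away from the points of tangency, as it does for the new examples. In the first section we show that a hyperplane singular at such a point has degenerate Hessian at one of the points of tangency (see Lemma \ref{key}). This ties the base locus to the second fundamental form. Zariski's Main Theorem and the second fundamental form are also combined in \cite{HR}, to show that the tangent degree of $X^n\subset\PP^{2n}$ is never one. The use of the images of the blown-up points of tangency goes back to \cite{CMR,CR11} (see also \cite{Cesca}). The second section contains the examples, and the last two show that there are no others.

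\section{Preliminaries}

We work over $\CC$. Throughout, $h\geq2$ and $k=h-1$, and $X^n\subset\PP(V)$ is an irreducible non-degenerate variety with $\dim V=h(n+1)$. We put $U=V^*$. We regard $U$ as a space of sections of the hyperplane bundle $L$ on a resolution $\wX\to X$ or, up to a common factor, as a space of rational functions on $X$.

\subsection{Identifiability and tangential projections}

Let $\widehat X\subset V$ be the affine cone over $X$ and consider the addition map $\widehat X^h\to V$. The variety $X$ is {\it defective} if this map is not dominant. It is {\it $h$-identifiable} if the map is birational modulo permutations. Source and target have the same dimension. So, to prove identifiability, it suffices to show that two $h$-tuples in some dense open subset of $\widehat X^h$ with the same sum agree up to order.

For a smooth point $p_j\in X$ let $\widehat p_j\subset T_j\subset V$ be the cones over $p_j$ and over $T_{p_j}X$. By Terracini's Lemma, $X$ is not defective if and only if $V=T_1\oplus\dots\oplus T_h$ for $h$ general points. In that case, for $p=(p_1,\dots,p_k)$ general, the space
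$$\cL_p=(T_1+\dots+T_k)^\perp\subset U$$
has dimension $n+1$ and defines the tangential projection $\tau_p:X\map\PP^n$. We call $X$ a {\it Bronowski variety} if $\dim\cL_p=n+1$ and $\tau_p$ is birational for general $p$. Such a variety is not defective. We use the following known implication.

\begin{thm}[{\cite[Corollary 4.5]{CR06}}]\label{known}
An $h$-identifiable variety $X^n\subset\PP^{h(n+1)-1}$ is a Bronowski variety.
\end{thm}

\begin{rem}\label{ZMT}
Let $\tau:X\map\PP^2$ be birational and let $M\subset\PP^2$ be an irreducible curve. By Zariski's Main Theorem, on any smooth model of $X$ at most one curve dominates $M$, and that curve maps birationally onto $M$.
\end{rem}

\subsection{Base points of a tangential projection}

Every $H\in\cL_p$ is singular at $p_j$. Its Hessian there is a quadratic form $Q_j(H)$ on the tangent space $T_j/\widehat p_j$, and it depends linearly on $H$.

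\begin{lem}\label{key}
Let $X$ be not defective and let $p$ be general. Let $q\in\wX$ be a general point of an irreducible component of the base locus of $\cL_p$, with $q\notin\{p_1,\dots,p_k\}$. Write a non-zero vector over the image of $q$ as $w_1+\dots+w_k$ with $w_j\in T_j$. Then:
\begin{enumerate}
\item $w_j\notin\widehat p_j$ for at least one $j$;
\item if $H\in\cL_p$ is singular at $q$, then $w_j\in\ker Q_j(H)$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $k$ is at most the codimension of $X$, the General Position Theorem shows that $\langle p_1,\dots,p_k\rangle$ meets $X$ only at the $p_j$. The resolution is an isomorphism over these points, so (1) holds.

As $p$ varies, the base loci form a closed subset of the product of $\wX$ with an open subset of $X^k$. By generic smoothness, $q$ lies on a local holomorphic section of this family. Move $p_j$ in a direction $u$ and keep the other points fixed. We obtain an identity $\widehat q(t)=\sum_i w_i(t)$, where $\widehat q(t)$ lies over a path in $\wX$ through $q$. Differentiate at $t=0$ and apply $H$. The left side gives zero because $H$ is singular at $q$. For $i\neq j$ we have $w_i'(0)\in T_i$, which $H$ kills. The remaining term is $H(w_j'(0))=Q_j(H)(w_j,u)$, so it vanishes for all $u$.
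\end{proof}

As a first application we recover the case of curves \cite{CK} (see also \cite{MM}), which is needed later.

\begin{pr}\label{curves}
A Bronowski curve $X\subset\PP^{2h-1}$ is a rational normal curve.
\end{pr}

\begin{proof}
The pencil $\cL_p$ has exactly one moving zero. Its base multiplicity at $p_j$ is two, because $p_j$ is a general point of the non-degenerate space curve obtained by projecting from the other tangent lines. Suppose that $q$ is a further base point, and take $H\in\cL_p$ whose moving zero is $q$. Then $H$ is singular at $q$, so $Q_j(H)=0$ for some $j$ by Lemma \ref{key}. Hence $p_j$ is also a moving zero of $H$, which is absurd. Therefore $\deg X=2k+1=2h-1$.
\end{proof}

\subsection{Second fundamental form of a Bronowski surface}

Let $X$ be a Bronowski surface. We denote by $X_j\subset\PP^5$ its projection from the planes $T_{p_i}X$ with $i\neq j$, and by $U_j\subset U$ the corresponding space of sections. The map $\tau_p$ factors through $X_j$. So $X_j$ is birational to $X$ and is a Bronowski surface for $h=2$. Since the $T_i$ are independent,
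\begin{equation}\label{sumU}
U=U_1+\dots+U_k.
\end{equation}
The space $Q_j(\cL_p)$ is the second fundamental form of $X_j$ at the general point $p_j$. By symmetry its dimension $\rho=\rho(X)\leq 3$ does not depend on $j$. We write $E_j$ for the exceptional curve over $p_j$, and we call {\it scroll} a surface covered by lines.

\begin{lem}\label{rho}
Either $\rho=3$, or $\rho=2$ and $X_j$ is a scroll.
\end{lem}

\begin{proof}
A non-degenerate surface in $\PP^5$ whose second fundamental form is spanned by at most one quadric is a cone or the tangent developable of a curve (see \cite{GH}). Cones are defective. For a tangent developable, $\tau_p$ sends the rulings to the tangent lines of a curve spanning $\PP^2$. At least two of these pass through a general point, so $\tau_p$ is not birational. Hence $\rho\geq2$.

Let $\rho=2$. Then $E_j$ dominates a line, and it does so birationally by Remark \ref{ZMT}. So the quadrics of $Q_j(\cL_p)$ have a common root. Choose local coordinates $u,v$ centred at $p_j$ such that the curves $v=\mathrm{const}$ integrate the resulting field of asymptotic directions of $X_j$. All $H\in U_j$ satisfy one equation
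$$H_{uu}=aH_u+bH_v+cH.$$
If $b\equiv0$, these curves are lines and we are done.

Otherwise, as $p_j$ is general, we may assume $b(0,0)=1$. Give $u,v$ the weights $1,2$. The initial form $f$ of any $H\in U_j$ satisfies $f_{uu}=f_v$. Up to scalars, the solutions of weight at most four are
$$1,\qquad u,\qquad u^2+2v,\qquad u^3+6uv,\qquad u^4+12u^2v+12v^2.$$
Choose a basis $H_1,H_2,H_3$ of $\cL_p$ with quadratic parts $6uv$, $12v^2$, $0$. The initial forms of $H_1$ and $H_2$ are then the last two polynomials above, and $H_3$ has weight at least five. The substitution $v=u^2(-\frac16+us)$ is a chart of a sequence of three blow-ups. It gives
$$H_1=(6s+c_1)u^4+O(u^5),\qquad H_2=-\tfrac23u^4+O(u^5),\qquad H_3=O(u^5)$$
for some constant $c_1$. So the third exceptional curve $u=0$ dominates the line $H_3=0$. But $E_j$ dominates the same line, contradicting Remark \ref{ZMT}.
\end{proof}

\section{Examples of $h$-identifiable surfaces in $\PP^{3h-1}$}

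The first three series are essentially known (see \cite[\S5]{CR06} and \cite{CR11}). We verify that they are identifiable because we need all their special members too. We shall use that the span of $h$ general points of a surface of degree $h$ in $\PP^{h+1}$ meets the surface in exactly these points.

\begin{exam}\label{ex:scroll}
Let $f_i,g_i\in\CC(t)$ for $i=1,\dots,h$, with $f_1,\dots,f_h$ linearly independent over $\CC$. The surface defined by
$$U=\langle1,t,\dots,t^{2h-1},\ f_1y+g_1,\dots,f_hy+g_h\rangle\subset\CC(t,y)$$
is called a {\it Verra scroll}. Consider a linear combination of $h$ general points $(t_i,y_i)$. Its first $2h$ coordinates determine the $t_i$ and the coefficients, since any $2h$ points of a rational normal curve of degree $2h-1$ are independent. The other coordinates then determine the $y_i$, because the matrix $(f_l(t_i))$ is invertible. So Verra scrolls are $h$-identifiable.

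The rational normal scrolls $S(a,b)$ with $a+b=3h-2$ and $a,b\geq h-1$ are also $h$-identifiable. Here $U=H^0(\cE)$ with $\cE=\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(b)$, and $h^0(\cE(-h))=h$. A linear combination of $h$ general points defines, through multiplication of sections, a bilinear form of rank $h$ on $H^0(\cO(h))\times H^0(\cE(-h))$. Its left kernel is spanned by the equation of the $h$ rulings through the points. These rulings are independent, so the summands are determined.
\end{exam}

\begin{exam}\label{ex:conic}
Let $\cE=\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(b)$ with $a,b\geq0$ and $a+b=h-2$. The space $U=H^0((\Sym^2\cE)(1))$ embeds $\PP(\cE)$ in $\PP^{3h-1}$ as a conic bundle of degree $4h-4$. A linear combination of $h$ general points defines a bilinear form of rank $h$ on $H^0(\cE)\times H^0(\cE(1))$, whose factors have dimensions $h$ and $h+2$. Its right kernel is the pencil of hyperplanes through the $h$ points on the scroll $S(a+1,b+1)\subset\PP^{h+1}$. This pencil determines the points, so the surface is $h$-identifiable.
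\end{exam}

\begin{exam}\label{ex:odd}
Let $\wX$ be a smooth rational surface with canonical class $K$, and let $L$ be a class of one of the following two kinds:
\begin{enumerate}
\item[(a)] $K^2=5$ and $L=-K+(h-2)F$, where $F^2=0$ and $K\cdot F=-2$;
\item[(b)] $4\leq h\leq7$, $K^2=h+2$ and $L=-2K-\lambda$, where $\lambda^2=1$ and $K\cdot\lambda=-3$.
\end{enumerate}
In both cases $L^2=4h-3$, $p_a(L)=h-1$ and $\chi(L)=3h$. We consider the surfaces $X\subset\PP^{3h-1}$ which are birational images of such an $\wX$ under the complete system $|L|$, assumed free of base points. The general ones are described in the next proof.
\end{exam}

\begin{pr}\label{odd}
The surfaces of Example \ref{ex:odd} are $h$-identifiable.
\end{pr}

\begin{proof}
Suppose first that $\wX$ is a del Pezzo surface. In case (b) the class $\lambda$ contracts $\wX$ to the plane, and $|L|$ is the system of quintics with $7-h$ general double points. Identifiability is Hilbert's theorem \cite{Hilbert} for $h=7$, and is \cite[Example 5.8]{CR06} for the other values.

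In case (a), $F$ is a conic class on the quintic del Pezzo surface, and the pair $(\wX,F)$ is unique up to isomorphism. Let $Y=S(\lfloor h/2\rfloor,\lceil h/2\rceil)\subset\PP^{h+1}$. On $Y$ the class $-K_Y+(h-2)F$ is that of $\cO_Y(2)$. So $U$ is the space of quadric sections of $Y$ through three general points $o_1,o_2,o_3$, which we take as the first three coordinate points.

Two general $h$-tuples with the same sum give symmetric matrices $A,A'$ of size $h+2$ and rank $h$, which differ only in the first three diagonal entries. Their common lower right block of size $h-1$ is invertible. The two Schur complements are $3\times3$ symmetric matrices of rank one with the same off-diagonal entries. These entries are non-zero, because the image of $A$ does not meet the lines $\langle o_i,o_j\rangle$. Hence they determine the diagonal, and $A=A'$. The image of $A$ cuts $Y$ in the $h$ points, so the two tuples agree.

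Now let $\wX$ be arbitrary. We claim that $X$ is not defective. Otherwise, by \cite[Theorem 1.1]{CR06}, some hyperplane is tangent to $X$ along a curve through $h$ general points. Thus $L=2\Gamma+R$ with $R$ effective and $h^0(\Gamma)\geq h+1$. If $|\Gamma|$ maps onto a surface, Castelnuovo's bound gives $h^0(2\Gamma)\geq3h^0(\Gamma)-3\geq3h$. Then $R$ is fixed in $|L|$, so $R=0$, although $L^2$ is odd. If $|\Gamma|$ is composed with a pencil $|C|$, then $4h-3=L^2\geq2h\,L\cdot C$. So $L\cdot C=1$ and a general member of $|L|$ is rational, although it is smooth of genus $h-1$. This proves the claim.

The surface $\wX$ is the central fibre of a smooth family whose general fibre is del Pezzo. Indeed, if $\wX\neq\PP^2$, we write it as a blow-up of some $\FF_e$ in at most three points, deform $\FF_e$ to $\FF_0$ or $\FF_1$, and move the centres to general position. The class $L$ extends to the family, and so do its sections since $h^1(L)=0$. Suppose that a general vector of $V$ had two different decompositions. The addition map is \'etale at both, so they would persist for all nearby vectors on all nearby fibres. This contradicts the del Pezzo case.
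\end{proof}

We come to the new series.

\begin{exam}\label{ex:new}
Let $Y\subset\PP^h$ be a surface of minimal degree $h-1$ (the plane if $h=2$). Recall that $Y$ is projectively normal, is cut out by quadrics, and has $h^0(\cO_Y(2))=3h$ (see \cite{EH}). Let $o\in Y$, and let $P$ be a rational section of $\cO_Y(2)$ whose polar divisor is a line. Then
\begin{equation}\label{newU}
U=H^0(Y,\cI_o(2))\oplus\CC P
\end{equation}
maps $Y$ birationally onto a surface $X\subset\PP^{3h-1}$. We claim that $X$ is $h$-identifiable.

Two general $h$-tuples with the same sum give symmetric matrices
$$A=\sum_{i=1}^h\lambda_i\,y_i^2,\qquad A'=A+c\,o^2$$
of size $h+1$ and rank $h$, where $y_i\in Y$. The points $y_1,\dots,y_h,o$ are independent, so $c=0$. Hence both tuples lie on the same general hyperplane section $\Gamma$ of $Y$. This is a rational normal curve of degree $h-1$ which misses $o$. The quadrics through $o$ cut on $\Gamma$ the complete series of degree $2h-2$, and $P$ has one simple pole on $\Gamma$. So $U$ maps $\Gamma$ onto a rational normal curve of degree $2h-1$, and the two tuples agree.

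The degree of $X$ can be $4h-2$. Take for $Y$ the surface $(y:1:x:\dots:x^{h-1})$, for $o$ the point $x=y=0$, and $P=1+x^{2h-1}$. Then
$$U=\langle x,\dots,x^{2h-2},\ 1+x^{2h-1},\ y,xy,\dots,x^{h-1}y,\ y^2\rangle.$$
This is a subsystem without base points of the toric system of the triangle with vertices $(0,0)$, $(2h-1,0)$, $(0,2)$. Thus $X$ has degree $4h-2$ and its hyperplane sections have geometric genus $h-1>0$. It therefore belongs to none of the previous examples.
\end{exam}

\section{Bronowski surfaces with $\rho(X)=2$}

\subsection{Scrolls}

Let $X$ be a Bronowski scroll. Since $X$ is neither a plane nor a quadric, exactly one line passes through its general point. So we may take $\wX=\PP(\cE)$, where $\cE$ is a bundle of rank two on a smooth curve $C$, generated by $U\subseteq H^0(\cE)$. In local coordinates a section is $H=\alpha(t)+\beta(t)y$. It is singular at $p_j=(t_j,y_j)$ if and only if
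\begin{equation}\label{local}
H=a(t)\,(t-t_j)(y-y_j)+b(t)\,(t-t_j)^2
\end{equation}
with $a,b$ regular at $t_j$. Hence $\rho=2$ by Lemma \ref{rho}. The form $Q_j(H)$ is degenerate if and only if $a(t_j)=0$, that is, if and only if $H$ vanishes doubly along the ruling through $p_j$.

\begin{pr}\label{scrolls}
A Bronowski scroll is one of the surfaces of Example \ref{ex:scroll}.
\end{pr}

\begin{proof}
The map $\tau_p$ sends the general ruling to a line, and exactly one of these lines passes through a general point of $\PP^2$. So they form a pencil, parametrized birationally by $C$. Thus $C=\PP^1$. If $t$ is a fixed affine coordinate on $C$, the pencil is a subspace $\cK_p=\langle s,ts\rangle\subset\cL_p$. By symmetry, the section $s$ of $\cE$ vanishes to the same order at all the $t_j$.

Suppose first that this order is at least two. Since $\rho=2$, not all of $\cL_p$ vanishes doubly at $t_1$. Hence $\cK_p$ is the space of all elements of $U$ vanishing doubly at $t_1,\dots,t_k$. Choose $s$ to depend holomorphically on $p$, and let $\partial$ be the derivative with respect to a coordinate of $p_j$. The section $(t-t_j)s$ vanishes triply at $t_j$ and doubly at the other $t_i$. So $\partial((t-t_j)s)\in\cK_p$, and $\partial s$ is a multiple of $s$ over $\CC(t)$. It follows that the line subbundle $\cN\subset\cE$ determined by $s$ does not depend on $p$.

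Put $U_0=U\cap H^0(\cN)$. The elements of $U_0$ vanishing doubly at $k$ general points form the pencil $\cK_p$, which has degree one. General double points impose independent conditions on a linear series on a curve, as long as some section remains. So $\dim U_0=2h$, and $U_0$ defines a Bronowski curve. By Proposition \ref{curves}, $U_0=s_0\langle1,t,\dots,t^{2h-1}\rangle$ for some $s_0$. After division by $s_0$, and for a suitable fibre coordinate $y$, every element of $U$ has the form $f(t)y+g(t)$, with $f=0$ exactly on $U_0$. Thus $X$ is a Verra scroll.

Suppose now that $s$ has a simple zero at each $t_j$. We claim that $\cL_p$ has no base points outside the rulings $t=t_j$. Otherwise, let $q$ be a general point of another component of the base locus, lying over $t_0\notin\{t_1,\dots,t_k\}$. Since $s$ and $ts$ vanish at $q$, the section $H=(t-t_0)s$, or $H=s$ if $t_0=\infty$, is singular at $q$. By Lemma \ref{key} some $Q_j(H)$ is degenerate. But $H$ has a simple zero at $t_j$, a contradiction.

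Let $\cE'\subset\cE$ be the subsheaf of colength $3k$ defined by the conditions \eqref{local}. The space $\cL_p$ generates $\cE'$: away from the $t_j$ by the claim, and at the $t_j$ because $\rho=2$. Therefore $\deg\cE'=\deg\tau_p=1$ and $\deg X=3k+1$. So $X\subset\PP^{3k+2}$ has minimal degree and is a rational normal scroll $S(a,b)$. Its $h$ general rulings lie in independent tangent planes, hence are independent. This forces $a,b\geq h-1$.
\end{proof}

\subsection{Surfaces which are not scrolls}

\begin{pr}\label{rho2}
A Bronowski surface with $\rho=2$ which is not a scroll is one of the surfaces of Example \ref{ex:conic}.
\end{pr}

\begin{proof}
By Lemma \ref{rho} each $X_j$ is a scroll, so $k\geq2$. By Proposition \ref{scrolls} it is $S(2,2)$ or a Verra scroll, $S(1,3)$ being of the latter kind. Its rulings give a pencil $\cP_j$ on $X$ which does not depend on $p_j$. Let $\Gamma_j\in\cP_j$ be the curve through $p_j$. By \eqref{local}, $\Gamma_j$ lies in the base locus of $\cL_p$, and
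$$\cH_j=\{H\in\cL_p: Q_j(H)\text{ is degenerate}\}$$
is a two-dimensional subspace whose members are singular along $\Gamma_j$.

\smallskip
{\it Step 1: the pencil $\cP_1$ varies with $(p_2,\dots,p_k)$.} Suppose not. Fix a general $C\in\cP_1$, let $W\subset V$ be its span, and then choose $p$ general. The curve $C$ is not a line, but its image in $X_1$ is. So for some $j\geq2$ there is a vector in $W\cap(T_2+\dots+T_j)$ with non-zero component in $T_j$. Exchanging the general points $p_1$ and $p_j$, we find a vector in $W\cap(T_1+\dots+T_{j-1})$ with non-zero component in $T_1$. Then the tangent plane to $X_1$ at $p_1$ meets the general ruling, and $\tau_p$ is not birational. This is a contradiction.

\smallskip
{\it Step 2: $\cH_1=\dots=\cH_k$.} Write a vector over a general point of $\Gamma_1$ as $\sum w_j$ with $w_j\in T_j$. Suppose that $w_j\in\widehat p_j$ for all $j\geq2$. Then $\Gamma_1\subset\langle T_{p_1}X,p_2,\dots,p_k\rangle$. The second osculating space to $X$ at $p_1$ has codimension at least $3(k-1)$. Since $p_2,\dots,p_k$ are general, it meets this span only in $T_{p_1}X$. Hence the direction of $\Gamma_1$ at $p_1$ is asymptotic for $X$. Every asymptotic direction of $X$ is asymptotic for $X_1$, which has only one. So $\cP_1$ is determined by $X$ alone, contradicting Step 1.

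Thus $w_j\notin\widehat p_j$ for some $j\geq2$, and Lemma \ref{key} gives $\cH_1\subseteq\cH_j$. By symmetry all the $\cH_j$ are equal. We call this space $\cH$.

\smallskip
{\it Step 3: $X_j=S(2,2)$.} Otherwise, by symmetry, all the $X_j$ are Verra scrolls. In the coordinates of Example \ref{ex:scroll} we then have $\cH_j=\langle(t-t_j)^2,(t-t_j)^3\rangle$. So $\cP_j$ is the pencil defined by $\cH$, for every $j$. Then $\cP_1=\cP_j$ does not depend on $p_j$ for any $j$, contradicting Step 1.

\smallskip
{\it Step 4: computation of $U$.} On $S(2,2)$ choose coordinates with $U_j=\langle1,t,t^2\rangle\cdot\langle1,z\rangle$ and $p_j=(0,0)$. Then $\cL_p=\langle tz,t^2,t^2z\rangle$ and $\cH=\langle t^2,t^2z\rangle$, and $H_j=t^2z$ spans the kernel of the map $Q_j$. With $m_j=1/t$ this reads
$$U_j=\cH\cdot\langle1,m_j,m_j^2\rangle,\qquad\cL_p=\cH\oplus\CC\,H_jm_j.$$
The curve $E_j$ dominates the line $H_j=0$. So the $H_j$ are pairwise non-proportional by Remark \ref{ZMT}.

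Divide $U$ by a general element of $\cH$, and write $\cH=\langle1,y\rangle$ and $\cL_p=\langle1,y,x\rangle$. Then $\CC(X)=\CC(x,y)$, and $H_j$ is proportional to $y-y_j$, with $y_1,\dots,y_k$ distinct. After an affine change of $m_j$ we have $m_j=(x-x_j)/(y-y_j)$ for some constant $x_j$. For $i\neq j$,
$$(y-y_i)m_im_j=(y-y_j)m_j^2+(x_j-x_i)m_j\in U_j.$$
Likewise $(y-y_j)m_im_j\in U_i$. Together with \eqref{sumU} this gives
$$U=\langle1,y\rangle\cdot\Lambda\cdot\Lambda,\qquad\text{where }\Lambda=\langle1,m_1,\dots,m_k\rangle.$$

Let $\cE$ be the sheaf on the $y$-line of expressions $\alpha(y)x+\beta(y)$ subject to two conditions. Their only poles are simple poles at the $y_j$, with residue proportional to $x-x_j$, and $\alpha$ vanishes at infinity. It is a bundle of rank two and degree $k-1=h-2$, and $H^0(\cE)=\Lambda$ by partial fractions. Its sections span the general fibre, so $\cE=\cO(a)\oplus\cO(b)$ with $a,b\geq0$. Therefore $U=H^0((\Sym^2\cE)(1))$.
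\end{proof}

\section{Bronowski surfaces with $\rho(X)=3$ and the classification}

Let $X$ be a Bronowski surface with $\rho=3$. We choose the resolution $\wX$, a rational surface, so that it contains no $(-1)$-curve contracted in $X$. Each $Q_j$ is an isomorphism onto the space of binary quadrics. Hence the base ideal of $\cL_p$ at $p_j$ is the square of the maximal ideal, and $E_j$ maps isomorphically onto a smooth conic $M_j\subset\PP^2$.

\begin{lem}\label{onepoint}
Besides $p_1,\dots,p_k$, the system $\cL_p$ has at most one base point $q\in\wX$. If $q$ exists, it is a reduced base point, and its exceptional curve $E_q$ maps onto a line tangent to some $M_j$.
\end{lem}

\begin{proof}
Let $q$ be a general point of a further component of the base locus, and take $j$ with $w_j\notin\widehat p_j$ as in Lemma \ref{key}. The binary quadrics with $w_j$ in their kernel form a one-dimensional space. So the members of $\cL_p$ singular at $q$ form a space of dimension at most one. Therefore the differentials of the members of $\cL_p$ span the cotangent space at $q$, and $q$ is an isolated reduced base point. Up to scalars exactly one $H_q\in\cL_p$ is singular at $q$, and $E_q$ maps isomorphically onto the line $\ell_q=\{H_q=0\}$. This line is tangent to $M_j$ because $Q_j(H_q)$ is degenerate.

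Let $Z$ be the blow-up of $\wX$ at all the base points. Then $\tau_p:Z\to\PP^2$ is a birational morphism, hence a sequence of blow-ups. We call their centres, infinitely near ones included, the {\it fundamental points}. The curves $E_j$ and $E_q$ are disjoint $(-1)$-curves on $Z$. So exactly five fundamental points lie on each $M_j$, exactly two lie on $\ell_q$, and the latter two lie on every $M_i$. By the tangency just proved, they are a point $z\in\PP^2$ and a point infinitely near to it. Thus $\ell_q$ is tangent to every $M_i$ at $z$, and $z$ is its only proper fundamental point.

Let $q'$ be another such base point. The lines $\ell_q$ and $\ell_{q'}$ are distinct by Remark \ref{ZMT}. They meet at a fundamental point because $E_q\cap E_{q'}=\emptyset$. Hence both are tangent to $M_1$ at that point, which is absurd.
\end{proof}

We keep the notation $Z$, and we identify classes on $\wX$ with the classes on $Z$ orthogonal to the exceptional curves of $Z\to\wX$. Let $\eta$ be the pull-back to $Z$ of a line, and let $e_1,e_2,\dots$ be the total exceptional divisors of the fundamental points.

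\begin{pr}\label{nopoint}
If $\cL_p$ has no further base point, then $X$ is one of the surfaces of Example \ref{ex:odd}.
\end{pr}

\begin{proof}
We have $L=\eta+2\sum E_j$. Hence $h^0(L)\leq h^0(\eta)+3k=3h$, and $U=H^0(L)$. Write $E_j=2\eta-\sum_{i\in A_j}e_i$ with $|A_j|=5$. Since $E_i\cdot E_j=0$, any two of the sets $A_j$ share exactly four elements.

Every fundamental point belongs to some $A_j$. Otherwise, over it there would be a $(-1)$-curve disjoint from all the $E_j$ and of degree zero for $L$, against the choice of $\wX$.

Either the $A_j$ all contain a common set of four elements, or $3\leq k\leq6$ and their union has six elements. Indeed, this is clear for $k\leq2$. For $k\geq3$, each $A_j$ with $j\geq3$ either contains $A_1\cap A_2$ or lies in $A_1\cup A_2$, and two sets of different kinds would share only three elements.

In the first case let $\{1,2,3,4\}$ be the common set and put $F=2\eta-e_1-\dots-e_4$. This class is orthogonal to the $E_j$, and $F^2=0$, $K_{\wX}\cdot F=-2$. There are $k+4$ fundamental points, so $K_{\wX}^2=5$. We may write $E_j=F-e_{4+j}$, and then
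$$K_{\wX}=K_Z-\sum E_j=-3\eta+(2\eta-F)+\sum(F-E_j)-\sum E_j=-L+(k-1)F.$$
This is case (a) of Example \ref{ex:odd}.

In the second case put $\lambda=5\eta-2(e_1+\dots+e_6)$. This class is orthogonal to the $E_j$, and $\lambda^2=1$, $K_{\wX}\cdot\lambda=-3$. Moreover $K_{\wX}^2=k+3$ and $-2K_{\wX}-\lambda=\eta+2\sum E_j=L$. This is case (b).
\end{proof}

\begin{pr}\label{withpoint}
If $\cL_p$ has a further base point $q$, then $X$ is one of the surfaces of Example \ref{ex:new}, and it has degree $4h-2$.
\end{pr}

\begin{proof}
Write $E_q=\eta-e_1-e_2$, with $e_2$ infinitely near to $e_1$. By the proof of Lemma \ref{onepoint}, $e_1\cdot E_j=e_2\cdot E_j=1$ for all $j$. The effective divisors
$$D=e_2+E_q+\sum E_j,\qquad G=e_1-e_2$$
are orthogonal to $E_q$ and to the $E_j$, so they come from $\wX$. They satisfy
$$L=\eta+2\sum E_j+E_q=2D+G,$$
$$D^2=k,\quad K_{\wX}\cdot D=-k-2,\quad D\cdot G=1,\quad G^2=-2,\quad K_{\wX}\cdot G=0.$$
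In particular $\deg X=L^2=4h-2$. Since $G$ is exceptional over $\PP^2$, the space $H^0(G)$ is spanned by one section $g$. The group $\Pic(\wX)$ is countable, so the classes of $D$ and $G$ are constant for $p$ in a Zariski dense subset of $X^k$. We fix these classes and take $p$ general in that subset.

Riemann--Roch gives $h^0(D)\geq k+2$ and $h^0(L)\geq3h+1$. Both are equalities, because $h^0(e_2)=1$ and $h^0(\eta)=3$. Hence $U$ is the kernel of a linear form $\varphi$ on $H^0(L)$. The sections of $L$ singular at all the $p_j$ form a four-dimensional space $\cL_p^+$, and $\cL_p$ is the subspace of those vanishing at $q$. So on $\cL_p^+$ the form $\varphi$ is proportional to evaluation at $q$.

Let $W_p\subset H^0(D)$ be the two-dimensional space of sections vanishing at $p_1,\dots,p_k$. Then $g\cdot\Sym^2W_p\subset\cL_p^+$. Consequently the quadratic form $B(\gamma)=\varphi(g\gamma^2)$ on $H^0(D)$ satisfies
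\begin{equation}\label{rank}
\operatorname{rk}(B|_{W_p})\leq1.
\end{equation}

\smallskip
{\it The system $|D|$ defines a birational morphism $\pi$ onto a surface $Y\subset\PP^h$ of minimal degree.} If the image were a curve, the members of $W_p$ would have proportional differentials at $p_1$. The Hessian map at $p_1$ would then have rank at most one on the three-dimensional space $g\cdot\Sym^2W_p$. But its kernel on $\cL_p^+$ has dimension one, since $\rho=3$. So the image $Y$ is a surface.

The divisor $D$ is nef. Indeed, it suffices to test it on the components of $e_2$. Only one of them has non-zero intersection with $e_2$, namely the strict transform of the second exceptional curve. That intersection is $-1$, and the curve meets $E_q$ because $\ell_q$ contains no third fundamental point.

If $M$ is the moving part of $|D|$, we get
$$k=D^2\geq D\cdot M\geq M^2\geq\deg\pi\cdot\deg Y\geq k.$$
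So all these are equalities. The fixed part is orthogonal to $M$ and has square zero, hence vanishes by the Hodge Index Theorem. It follows that $|D|$ has no base points, that $\pi$ is birational, and that $\deg Y=k$. In particular $H^0(2D)=H^0(\cO_Y(2))$ has dimension $3h$ and is spanned by the squares $\gamma^2$.

\smallskip
{\it The form $B$ has rank one.} It is non-zero, since otherwise $U=g\cdot H^0(2D)$ would have the fixed curve $G$. Suppose that its rank is at least two. Consider a quadratic form of rank at least two on a space $W$ of dimension at least three. The hyperplanes on which it has rank at most one form a subset of $\PP(W^*)$ of dimension at most one: a line if the rank is two, a conic if it is three, and the empty set otherwise.

For $i<k$, the sections of $D$ vanishing at $p_1,\dots,p_i$ map $\wX$ onto a surface, namely a general inner projection of $Y$. So imposing the general point $p_{i+1}$ keeps the rank at least two. After $k$ steps this contradicts \eqref{rank}.

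\smallskip
Thus $B(\gamma)=\gamma(o)^2$ for a vector representing a point $o\in\PP^h$. Since $B$ comes from a linear form on $H^0(\cO_Y(2))$, all quadrics containing $Y$ vanish at $o$. So $o\in Y$, and
$$U\cap g\cdot H^0(2D)=g\cdot H^0(Y,\cI_o(2)).$$
This is a hyperplane in $U$. Write a further element of $U$ as $gP$, where $P$ is a rational section of $\cO_Y(2)$ which is not regular. As $Y$ is normal, the polar divisor of $P$ is non-zero. It is contained in $\pi_*G$, which has degree $D\cdot G=1$. So it is a line, and $U$ has the form \eqref{newU}.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{main}
Let $h\geq2$ and let $X\subset\PP^{3h-1}$ be an irreducible non-degenerate surface. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is $h$-identifiable;
\item the projection of $X$ from $h-1$ general tangent planes is birational onto $\PP^2$;
\item $X$ is one of the following:
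\begin{enumerate}
\item[(i)] a Verra scroll;
\item[(ii)] a rational normal scroll $S(a,b)$ with $a+b=3h-2$ and $a,b\geq h-1$;
\item[(iii)] a conic bundle of degree $4h-4$ as in Example \ref{ex:conic};
\item[(iv)] a surface of degree $4h-3$ as in Example \ref{ex:odd};
\item[(v)] a surface of degree $4h-2$ as in Example \ref{ex:new}.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{known} gives (1)$\Rightarrow$(2). Lemmas \ref{rho} and \ref{onepoint} and Propositions \ref{scrolls}, \ref{rho2}, \ref{nopoint} and \ref{withpoint} give (2)$\Rightarrow$(3). Examples \ref{ex:scroll}, \ref{ex:conic} and \ref{ex:new} and Proposition \ref{odd} give (3)$\Rightarrow$(1).
\end{proof}

\begin{cor}\label{smooth}
An $h$-identifiable surface in $\PP^{3h-1}$ which is not a scroll has degree $4h-4$, $4h-3$ or $4h-2$, and in the last case it is singular. A smooth $h$-identifiable surface in $\PP^{3h-1}$ is linearly normal or is a Verra scroll.
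\end{cor}

\begin{proof}
The surfaces (ii), (iii) and (iv) are given by complete linear systems. In case (v) the hyperplane $H^0(\cI_o(2))\subset U$ defines a projection from a point of $\PP^{3h-1}$. It maps $X$ birationally onto a surface of degree at most $4\deg Y=4h-4$. So $X$ has multiplicity at least two at that point.
\end{proof}

\begin{cor}\label{dimension}
Fix $h\geq2$. Bronowski's conjecture holds for all irreducible non-degenerate varieties $X^n\subset\PP^{h(n+1)-1}$ if and only if $n\leq2$.
\end{cor}

\begin{proof}
For $n\leq2$ apply Theorem \ref{known}, Proposition \ref{curves} and Theorem \ref{main}. By \cite{MM}, the secant threefold of a rational normal curve of degree $4h-1$ is a Bronowski variety which is not $h$-identifiable.

Verra's construction raises the dimension of a counterexample $X$ by one. Replace $U\subset\CC(X)$ by $U\oplus y\langle f_1,\dots,f_h\rangle$, where $y$ is a new variable and the $f_i\in\CC(X)$ are linearly independent. As in Example \ref{ex:scroll}, the number of decompositions of a general vector does not change. The new tangential system is $\cL_p\oplus\CC(fy+u)$, where $f\neq0$ is the combination of the $f_i$ vanishing at $p_1,\dots,p_k$ and $u\in U$ has suitable first jets at these points. This system is again birational.
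\end{proof}

\end{document}
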